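\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\EE{\mathbb E}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\cS{\mathcal S}
\def\TT{\mathcal T}
\def\U{\mathcal U}
\def\M{\mathfrak M}
\def\fS{\mathfrak S}
\def\1{{\bf 1}}

\begin{document}
\title{Near-twin primes and Goldbach's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq100$ there is a constant $C$ such that each large odd multiple
of $3$ is a sum of three primes $p_i$ for which $p_i+2$ has exactly $k$ prime
factors and is a prime times an integer at most $(\log p_i)^C$. Almost all
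integers congruent to $4$ modulo $6$ are sums of two such primes. Both
statements come with asymptotic formulae.
\end{abstract}
\maketitle

\section{Introduction}

Write $\Omega(n)$ for the number of prime factors of $n$. For $k\geq1$ and
$C>0$, put
$$
\TT_{k,C}=\{p\text{ prime}:\ \Omega(p+2)=k,\ \ p+2=aq\text{ with $q$ prime and }
a\leq(\log p)^C\}.
$$
For $k=1$ these are the twin primes, and in general we call them
\emph{near-twin primes}. One expects every large $n\equiv3\pmod 6$ to be a sum
of three elements of $\TT_{1,C}$, and every large $n\equiv4\pmod 6$ to be a sum
of two.

The known approximations to these conjectures descend from Chen's theorem
\cite{Chen} that $\Omega(p+2)\leq2$ for infinitely many primes $p$, now called
Chen primes. Tolev \cite{Tolev} solved $n=p_1+p_2+p_3$ with $\Omega(p_i+2)$ at
most $2$, $5$ and $7$. Li and Pan \cite{LiPan} solved it with two Chen primes
and $\Omega(p_3+2)$ bounded, and Matom\"aki and Shao \cite{MS} with three Chen
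primes. Grimmelt and Ter\"av\"ainen \cite{GrT} showed that all but
$O(x^{1-\delta})$ of the integers $n\leq x$ with $n\equiv4\pmod6$ are sums of two
Chen primes. All these theorems rest on lower bound sieves and are subject to
the parity obstruction. They do not determine $\Omega(p_i+2)$, they give no
asymptotic formula, and they allow $p_i+2$ to exceed its largest prime factor
by a fixed power of $p_i$.

For a single prime, the parity obstruction has recently been overcome. OpenAI
\cite{OAI1,OAI2} introduced a Type II estimate for shifted primes, based on a
graph defined by a determinant equation. The method was developed by L\"u, Wang
and Wu \cite{LWW}, who proved $\sum_{p\leq x}\mu(p+2)=o(\pi(x))$, by Lichtman
\cite{Lichtman}, and by Hughes \cite{Hughes}. Hughes counts the solutions of
$p+2=aq$ on average over multipliers $a\leq\exp((\log p)^\kappa)$ with a fixed
large number of prime factors, and he extends the method to multipliers bounded
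by a power of the logarithm \cite[Theorem 12, Corollary 13 and \S10]{Hughes}.

We solve Goldbach's problem in these primes.

\begin{Thm}\label{ternary}
For each $k\geq100$ there is $C=C(k)$ such that every sufficiently large
$n\equiv3\pmod6$ is a sum of three primes from $\TT_{k,C}$.
\end{Thm}

\begin{Thm}\label{binary}
For the same $k$ and $C$, all but $O(x(\log x)^{-k/25})$ integers $n\leq x$ with
$n\equiv4\pmod6$ are sums of two primes from $\TT_{k,C}$.
\end{Thm}

We do not reach small $k$. Thus the theorems on Chen primes remain stronger as
bounds for $\Omega(p_i+2)$, and \cite{GrT} has a smaller exceptional set. What we
gain is the exact value of $\Omega(p_i+2)$, a cofactor that is only a power of
$\log p_i$, and an asymptotic formula. To state the formula, let $C_0$ be a large
absolute constant, and put
$$
L=\log x,\quad K=k-3,\quad H_i=2^iL^K,\quad H=H_1\cdots H_K,\quad
R_1=H^{C_0^2},\quad R_2=R_1^{C_0^3}.
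$$
Let $\PP_i$ be the set of primes in $(H_i,2H_i]$, and let $\A$ be the set of
products of one prime from each of $\PP_1,\dots,\PP_K$. Let $\D$ be the set of
products $ar_1r_2$ with $a\in\A$ and primes $r_j\in(R_j,2R_j]$. Then
$$
\sigma:=\sum_{a\in\D}\frac1a\asymp(\log L)^{1-k}.
$$
For $s=2,3$ define
$$
\mathrm R_s(n)=\sum_{\substack{p_1+\dots+p_s=n\\ p_i+2=a_iq_i,\ a_i\in\D}}\
\prod_{i=1}^s\log p_i\log q_i,\qquad
\fS_s(n)=\prod_p\frac{p^{s+1}N_p}{(p-1)^{2s}}.
$$
Here the $p_i,q_i$ are primes, and $N_p$ counts the solutions of
$n_1+\dots+n_s\equiv n\pmod p$ with $p\nmid\prod n_i(n_i+2)$. So $\fS_s(n)$ is the
singular series for sums of $s$ twin primes.

\begin{Thm}\label{asymp}
Let $k\geq100$. The formula
$$
\mathrm R_s(n)=\fS_s(n)\,\sigma^s\frac{n^{s-1}}{(s-1)!}+O(x^{s-1}L^{-1/5})
$$
holds for all $n\leq x$ if $s=3$, and for all but $O(xL^{-k/25})$ integers
$n\leq x$ if $s=2$.
\end{Thm}

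The circle method requires a Type II estimate twisted by $e(\theta p)$,
uniformly in $\theta$. This is Theorem \ref{typeII}. Since $p=aq-2$, the twist
cannot be absorbed into coefficients of $a$ or of $q$. We take from
\cite{OAI1,OAI2,LWW,Hughes} the passage to a determinant equation, its dilation
by a product of many small primes, and the comparison with a major arc kernel.
Our treatment of the resulting operator is different. One prime factor $r$ of
the multiplier is taken much larger than the others. Along a suitable
arithmetic progression the twist becomes constant, and divisibility by the
primes $r$ selects a random submatrix of a fixed matrix. The matrix Chernoff
inequality then reduces the problem to that fixed matrix, where a power of $r$
can be saved. No result of those preprints is assumed.

Section 2 carries out this reduction. Sections 3 and 4 treat the minor and major
arcs, and Section 5 deduces the three theorems.

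\section{The Type II Sums}

From now on $k\geq100$ is fixed and $x$ is large. Implied constants may depend
on $k$ and are ineffective, but exponents written as $O(1)$ are absolute. The
letter $B$ denotes an arbitrarily large constant, and $q$ need not be prime. We
write $\star$ for Dirichlet convolution and $\T=\R/\Z$. The symbol $\|\cdot\|$ is
the distance to $\Z$ for a number and the operator norm for a matrix. Put
$$
\varrho=\frac{\log L}{\sqrt{\log\log L}},\quad z=x^{1/\varrho},\quad
V=\prod_{p<z}\Big(1-\frac1p\Big),\quad E=\exp(L^{3/4}),\quad U=x^{1/50}.
$$
An integer is \emph{rough} if it has no prime factor below $z$, and $\1_z$ is the
indicator of the rough integers. We have $\log z=L^{1-o(1)}$, and an integer up to
$4x$ has $L^{o(1)}$ rough divisors. Since $\varrho\log\varrho/\log L\to\infty$, the
fundamental lemma of the sieve \cite[Chapters 18--19]{Kou}, with sifting limit
$z$ and level any fixed power of $x$, has relative error $O(L^{-B})$.

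As in \cite{LWW}, we multiply Vaughan's identity by $\1_z$. With
$\Lambda_z=\Lambda\1_z$, this gives
\begin{equation}\label{vaughan}
\Lambda_z=\Lambda_{\leq U}\1_z+\Lambda^\sharp+
(\mu_{>U}\1_z)\star\big((\Lambda_{>U}\star1)\1_z\big),
\end{equation}
where
\begin{equation}\label{sharp}
\Lambda^\sharp(n)=\1_z(n)\sum_{d\mid n}(\lambda_d+\lambda'_d\log n)
\end{equation}
and $\lambda_d,\lambda_d'\ll L$ are supported on rough $d\leq U^2$. We say that a
sequence $\alpha$ supported on $(M,2M]$ \emph{oscillates} if, for every $B$,
$$
\sum_{m\equiv c\ (q)}\alpha_mm^{iy}\ll_BML^{-B}\qquad
(q\leq L^B,\ c\in\Z,\ |y|\leq x^2).
$$

\begin{Lem}\label{mobius}
For $U\leq M\leq x$, the restriction of $\mu\1_z$ to any subinterval of $(M,2M]$
oscillates.
\end{Lem}
\begin{proof}
Detect the congruence by characters $\chi$. The function $\mu\1_z$ is the
convolution of $\mu$ with the indicator of the integers $g$ composed of primes
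below $z$. For $g\leq M^{1/2}$, use the standard saving of $L^{-B}$ in
$\sum\mu(n)\chi(n)n^{iy}$, which follows from the Vinogradov--Korobov zero-free
region and Siegel's theorem. By Rankin's trick with exponent
$\log\varrho/\log z$, the other $g$ satisfy
$\sum1/g\ll L\exp(-\frac1{100}\varrho\log\varrho+O(\varrho))\ll L^{-B}$.
\end{proof}

\begin{Thm}\label{typeII}
Let $R\in\{R_1,R_2\}$, and let $\RR$ be the set of primes in $(R,2R]$. Suppose
that $U\leq M\leq N/E$ and $X=MN\leq x$. Let $f=\alpha\star\beta$, where $\alpha$ and
$\beta$ are bounded by $1$ and supported on the rough integers in $(M,2M]$ and
$(N,2N]$ respectively. Assume one of the following:
\begin{itemize}
\item[(a)] $\|q\theta\|>R^{C_0}/X$ for all $1\leq q\leq R^{C_0}$;
\item[(b)] $\|q\theta\|\leq Q_0/X$ for some $1\leq q\leq Q_0:=R^{1/C_0^2}$, and
$\alpha$ or $\beta$ oscillates.
\end{itemize}
Then
$$
\sum_h\bigg|\sum_{a\in\A}\sum_{r\in\RR}f(arh-2)e(\theta arh)\bigg|^2
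\ll HRXL^{1/2-K/8}.
$$
\end{Thm}

The proof is completed in Section 4. Put
$$
Y=HR,\quad Q_1=R^{1/C_0},\quad J=\lfloor L^{1/4}\rfloor,\quad
\ell=\lceil J\log^2L\rceil,\quad Q=\lfloor\exp(L^{2/3})\rfloor.
$$
We shall often use that $J^K\leq H\leq Q_0$, $Q_1=Q_0^{C_0}$ and $R=Q_1^{C_0}$,
and that $R$ is at most a fixed power of $L$. Also $|\A|\leq H$, and $a\asymp H$ for
$a\in\A$.

Expand the square, with variables $a,r$ and $b,r'$. There are $O(Y^2L^{-K})$
quadruples with $(a,b)>1$ or $r=r'$. Each contributes $O(XL/Y)$, which is
acceptable. The rest is $4$ times the average, over all partitions
$\RR=\RR_1\cup\RR_2$, of the part with $r\in\RR_1$ and $r'\in\RR_2$. Fix such a
partition. Write $arh-2=mn'$ and $br'h-2=m'n$, and set
$$
d=br'mn'-arm'n,\qquad d_0=2(ar-br').
$$
As $(ar,br')=1$, the integer $h$ exists if and only if $d=d_0$. So we must
bound $S(\1_{d=d_0})$, where for a function $\kappa$ of $(d,d_0)$ we define
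$$
S(\kappa)=\sum_{\substack{a,b\in\A\\(a,b)=1}}\
\sum_{\substack{r\in\RR_1\\r'\in\RR_2}}\ \sum_{m,n,m',n'}
\alpha_m\overline{\beta_n}\,\overline{\alpha_{m'}}\beta_{n'}\,
e(\theta(mn'-m'n))\,\kappa(d,d_0).
$$
In case (a) let $\kappa_0=0$. In case (b) let
$$
\kappa_0=\psi\Big(\frac dY\Big)\int_\M e(\tau(d-d_0))\,d\tau,\qquad
\M=\{\tau\in\T:\|q\tau\|\leq Q_1/Y\text{ for some }1\leq q\leq Q_1\},
$$
where $\psi:\R\to[0,1]$ is a fixed smooth function of compact support, equal to
$1$ on $[-2^{K+2},2^{K+2}]$. From now on $\kappa=\1_{d=d_0}-\kappa_0$. Both
$\kappa$ and $\kappa_0$ vanish unless $d\ll Y$, and
\begin{equation}\label{kernel}
\kappa_0\ll Q_1^2/Y,\qquad\sum_d|\kappa(d,d_0)|\ll Q_1^2.
\end{equation}
In a nonzero term of $S(\kappa)$ we have $r\nmid d$, so $0<|d|<z$. Hence
$(m,n)=(m',n')=1$.

Next we dilate. Let $\U$ be the set of squarefree products of exactly $J$ primes
from each $\PP_i$. For $u,u'\in\U$, write $u\sim u'$ if $u=Da$ and $u'=Db$ with
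coprime $a,b\in\A$ and an integer $D$. Each $u$ has at most $J^KH$ neighbours.
Every coprime pair $a,b$ arises from exactly
$$
N_0=\prod_{i=1}^K\binom{|\PP_i|-2}{J-1}\gg\frac{|\U|J^K}H
$$
pairs $u\sim u'$.

A \emph{vertex} is a quadruple $v=(m,\nu,u,r)$, where $m\in(M,2M]$ is rough,
$\nu$ is an integer prime to $m$, $u\in\U$ and $r\in\RR$. Its \emph{position} is
$\nu/m$. It is \emph{visible} at the integer $t$ if $u\mid\nu+tm$. It is
\emph{active} at $t$ if $ur\mid\nu+tm$, and then we put $n=(\nu+tm)/(ur)$. If
$u\sim u'$ and $v,v'$ are visible at the same $t$, then
$$
d=(m\nu'-m'\nu)/D
$$
is an integer. It agrees with the earlier $d$ when both vertices are active.
Define $m^*\in[1,m]$ by $m^*\nu\equiv u\pmod m$. For any integers $m',\nu'$ for
which $d$ is an integer, we have
\begin{equation}\label{key}
am'\equiv-dm^*\pmod m.
\end{equation}
In particular $v$, $u'$, $r'$ and $d$ determine at most one vertex $v'$. Here and
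below, the same statements hold with the two vertices interchanged.

Split $\U$ into dyadic ranges $(W,2W]$, so that $\log W\ll J\log L$. Put
$\U_W=\U\cap(2^{-K}W,2^{K+1}W]$; then $\sum_W|\U_W|\ll|\U|$. Cut $[0,1)$ into
intervals $I$ of length $\asymp WR/M^2$. For given $W$ and $I$, the \emph{rows} are
the vertices with position in $I$, $u\in(W,2W]$ and $r\in\RR_1$. The
\emph{columns} are the vertices with $u'\in\U_W$, $r'\in\RR_2$ and position within
$O(WR/M^2)$ of $I$. The implied constant is chosen so that every $v'$ with
$\kappa\neq0$ for some row is included. There are $O(WR)$ positions, and hence at
most $e^\ell$ rows and columns. Distinct fractions with denominators up to $2M$
differ by at least $1/(4M^2)$. Therefore
\begin{equation}\label{count}
\text{for given $t,u,r$ there are $O(R)$ visible and $O(1)$ active rows or
columns.}
\end{equation}

Let $A(t)$ be the matrix whose $(v,v')$ entry is
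$\kappa(d,d_0)e(\theta(mn'-m'n))$ if $u\sim u'$ and both vertices are active at
$t$, and is $0$ otherwise. Let $\xi_t(v)=\alpha_m\overline{\beta_n}$ for active $v$,
and $\xi_t(v)=0$ otherwise. A term of $S(\kappa)$, together with a choice of
$u\sim u'$, corresponds to exactly one entry, with
$t=\lfloor urn/m\rfloor\leq T:=8WRN/M$. Thus
\begin{equation}\label{lift}
N_0S(\kappa)=\sum_W\sum_I\sum_{0\leq t\leq T}\sum_{v,v'}
\xi_t(v)A_{vv'}(t)\overline{\xi_t(v')}.
\end{equation}
For each $W$ there are $O(X)$ pairs $(I,t)$, and
$\sum_v|\xi_t(v)|^2\ll|\U_W|R$ by \eqref{count}.

Fix $W$ and $I$. Take the pair $(m_0,\nu_0)$ of some row, and complete it to a
basis of $\Z^2$ by $(m_1,\nu_1)$ with $0\leq m_1<m_0$. In this basis, the pair
$(m,\nu)$ of any row or column has coordinates $O(WR)$. Dirichlet's theorem,
applied to $\theta m_0^2$, $\theta m_0m_1$ and $\theta m_1^2$, gives
$1\leq q_I\leq Q^6$ such that
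\begin{equation}\label{dirichlet}
\|q_I\theta mm'\|\ll(WR)^2Q^{-2}\qquad\text{for all rows and columns.}
\end{equation}
Call a row or column \emph{regular} if it satisfies the following conditions,
in which a bar denotes the inverse modulo $m$.
\begin{itemize}
\item[(R1)] $\|im^*/m\|>R^{-3/4}$ and $\|im^*\bar r/m\|>R^{-3/4}$ for
$1\leq i\leq R^{1/2}$.
\item[(R2)] $r\nmid q_I$.
\item[(R3)] In case (a), $\|\theta F(m,m^*)\|>R^{30}M/N$ for every nonzero
integral binary quadratic form $F$ with coefficients bounded by $R^{12}$.
\end{itemize}

\begin{Lem}\label{regular}
Deleting all irregular rows and columns changes \eqref{lift} by $O(|\U|RX)$.
\end{Lem}
\begin{proof}
Fix $W$. We first show that, summed over all $I$, there are
$O(M^2|\U_W|R^{3/4})$ irregular rows and columns. As $m$ is rough, (R1) fails
for $O(mR^{-1/4})$ values of $m^*$. Condition (R2) excludes at most $L$ values of
$r$ for each $I$. For (R3) it suffices to show that each of the $O(R^{36})$ forms
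excludes at most $M^2R^{-37}$ pairs $(m,m^*)$.

We use Vinogradov's lemma \cite[Lemma 4.5]{GT}. Suppose that a real quadratic
polynomial with leading coefficient $\omega$ takes values in an arc of $\T$ of
length $\epsilon\leq\delta/2$ at $\delta M'$ integers of $[1,M']$, where $M'$ exceeds
a large power of $1/\delta$. Then
$\|q\omega\|\ll\epsilon\delta^{-O(1)}M'^{-2}$ for some
$1\leq q\ll\delta^{-O(1)}$.

Suppose that $F$ excludes more than $M^2R^{-37}$ pairs. Choose
$w\in\{(1,0),(0,1),(1,1)\}$ with $F(w)\neq0$. Some line of direction $w$ contains
$\gg MR^{-37}$ excluded pairs, and on it $\theta F$ has leading coefficient
$\theta F(w)$. Hence $\|q\theta\|\leq R^{O(1)}/X$ for some $1\leq q\leq R^{O(1)}$.
This contradicts (a).

Now fix $v$. Each triple $(u',r',d)$ gives at most one $v'$. Both vertices are
active for $t$ in at most one class modulo $[u,u']rr'\asymp WHR^2$. By
\eqref{kernel},
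$$
\sum_t\sum_{v'}|A_{vv'}(t)|\ll J^KH\cdot R\cdot Q_1^2\cdot\frac T{WHR^2}
\ll J^KQ_1^2\frac NM.
$$
The lemma follows, because $J^KQ_1^2\leq R^{1/4}$.
\end{proof}

From here on all rows and columns are regular. Put $t=t_0+q_Ij$, where the
integers $t_0\in[-T,T]$ and $j\in[0,Q)$ are independent and uniformly random.
As $Q^7\leq T$, each value $t\in[0,T]$ has probability $\gg1/T$.

Let $v$ be visible at $t$. By (R2), there is a unique $j_v\in[0,ur)$ such that
$j_v\equiv j\pmod u$ and $v$ is active at $t_0+q_Ij_v$. Put
$$
n_v=\frac{\nu+(t_0+q_Ij_v)m}{ur}\ll N.
$$
Let $G$ be the matrix, indexed by all the \emph{visible} rows and columns, with
$$
G_{vv'}=\1_{u\sim u'}\,\kappa(d,d_0)\,e(\theta(mn_{v'}-m'n_v)).
$$
For given $t_0$, its block $G^{u,u'}$ with labels $u,u'$ depends only on $j$
modulo $[u,u']$. If $v$ is active at $t$, then $n-n_v$ is $q_Im$ times an integer
of size at most $Q$. So by \eqref{dirichlet},
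\begin{equation}\label{freeze}
\text{$A(t)$ is within $O(1)$ in norm of the restriction of $G$ to the active
vertices.}
\end{equation}
Divide the visible vertices with a given $r$ into $r$ \emph{classes}, according
to $\nu/m$ modulo $r$. Exactly one of these classes is active, and it corresponds
bijectively to $j$ modulo $r$. Say that a visible row and a visible column are
\emph{linked} if $u\sim u'$ and $d=d_0$.

\begin{Lem}\label{links}
A visible vertex $v$ is linked to at most one vertex in each class, and to
$O(R/H)$ vertices with a given $u'$.
\end{Lem}
\begin{proof}
Let $v_1',v_2'$ be linked to $v$ and lie in one class, with prime $r'$. Choose
$t'$ such that $r'\mid\nu_i'+t'm_i'$ for $i=1,2$. From
$m\nu_i'-m_i'\nu=2(ur-u_i'r')$ we get
$$
m_i'(\nu+t'm)\equiv-2ur\not\equiv0\pmod{r'}.
$$
Hence $m_1'-m_2'=r'g$ with $|g|\leq M/R$. Now \eqref{key} gives
$$
a_1a_2g\equiv2(a_2b_1-a_1b_2)m^*\pmod m,
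$$
and so $\|2(a_2b_1-a_1b_2)m^*/m\|\ll H^2/R$. By (R1) we have $a_2b_1=a_1b_2$. Thus
$(a_1,b_1)$ and $(a_2,b_2)$ are the same pair, and $v_1'=v_2'$.

For the second claim, fix $u'$ and write $\nu+tm=uy$ and $\nu'+tm'=u'y'$. Then
$bmy'-am'y=2(ar-br')$, so $m'y\equiv-2r\pmod b$. Hence $m'=c+bg$, where $c$ is
fixed and $0\leq g\leq2M/b$. By \eqref{key}, $g-2r'm^*\bar a$ is fixed modulo $m$.
So $r'\omega$ lies in a fixed arc of length $2/b$, where $\omega=2m^*\bar a/m$.
Take a reduced fraction $c'/q$ with $q\leq aR^{3/4}$ and
$|q\omega-c'|\leq1/(aR^{3/4})$. Then $\|2qm^*/m\|\leq R^{-3/4}$, so
$q>R^{1/2}/2$ by (R1). The number of possible $r'$ is therefore
$\ll(R/q+1)(q/b+1)\ll R/H$.
\end{proof}

Let $\Delta$ denote the diagonal matrix with entry $r^{-1/2}$ at the vertex
$(m,\nu,u,r)$. Call the block $G^{u,u'}$ \emph{bad} if
$\|\Delta G^{u,u'}\Delta\|>H^{-2}$.

\begin{Lem}\label{block}
For fixed $u\sim u'$ and $j$, the block $G^{u,u'}$ is bad with probability
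$O(R^{-1/4})$ over $t_0$.
\end{Lem}

This is proved in Section 3 for case (a) and in Section 4 for case (b). The
next lemma is a version for classes of the standard bound for random
submatrices; see \cite{RV} and \cite[Chapter 5]{Tropp15}. We identify a class with
the coordinate projection onto it.

\begin{Lem}\label{sample}
Let $G'$ be a fixed matrix indexed by the visible rows and columns. Suppose that
$$
\|\Delta G'\Delta\|,\ \|\Gamma G'\Delta\|,\ \|\Delta G'\Gamma'\|,\
\|\Gamma G'\Gamma'\|\leq\lambda
$$
for all row classes $\Gamma$ and column classes $\Gamma'$. For each $r\in\RR$
choose one of its $r$ classes, uniformly and independently. Let $\Pi$ and $\Pi'$
project onto the chosen rows and columns. Then
$(\EE\|\Pi G'\Pi'\|^{2\ell})^{1/2\ell}\ll\ell\lambda$.
\end{Lem}
\begin{proof}
Let $Z_i$ be independent positive semidefinite matrices of order at most
$e^\ell$, with $\|Z_i\|\leq b_0$ and $\|\sum\EE Z_i\|=\mu_0$. The matrix Chernoff
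inequality \cite[Theorem 1.1]{Tropp12} gives
$$
\mathbb P\Big(\Big\|\sum Z_i\Big\|\geq y\Big)\leq e^\ell(e\mu_0/y)^{y/b_0}
\qquad(y\geq\mu_0).
$$
Hence $(\EE\|\sum Z_i\|^\ell)^{1/\ell}\ll\mu_0+\ell b_0$. For a fixed matrix $G''$,
apply this to the matrices $G''\Gamma'G''^*$, where $\Gamma'$ runs over the chosen
column classes. As $\EE\Pi'=\Delta^2$, we obtain
\begin{equation}\label{chernoff}
(\EE\|G''\Pi'\|^{2\ell})^{1/2\ell}\ll\|G''\Delta\|+
\sqrt\ell\max_{\Gamma'}\|G''\Gamma'\|.
\end{equation}
The same inequality for rows shows that $\|\Pi G'\Delta\|$ and each
$\|\Pi G'\Gamma'\|$ have $L^{2\ell}$ norm $O(\sqrt\ell\lambda)$. So does the maximum
over the nonempty $\Gamma'$, since there are at most $e^\ell$ of them. Now condition
on $\Pi$ and use \eqref{chernoff} with $G''=\Pi G'$.
\end{proof}

\begin{Lem}\label{Skappa}
We have $S(\kappa)\ll HRX\ell J^{-K/2}\ll HRXL^{1/2-K/8}$.
\end{Lem}
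\begin{proof}
Fix $W$ and $I$. Consider first the bad blocks. Given $t_0$ and $j$ modulo
$[u,u']$, the block $G^{u,u'}$ has $O(R^2)$ rows, each of absolute sum
$O(RQ_1^2)$. A given row and column are both active with conditional probability
$O(R^{-2})$. By Lemma \ref{block}, the expected absolute sum of the active entries
in bad blocks is
$$
\ll|\U_W|J^KH\cdot RQ_1^2\cdot R^{-1/4}\ll|\U_W|R.
$$

Let $G'$ be $G$ with its bad blocks replaced by zero. We claim that Lemma
\ref{sample} applies with $\lambda\ll J^{K/2}$. Schur's test for the blocks gives
$\|\Delta G'\Delta\|\leq J^KH\cdot H^{-2}\leq1$. Entrywise, $|G'|\leq G_1+G_0$, where
$G_1$ is the indicator of the linked pairs and $G_0=\1_{u\sim u'}|\kappa_0|$. By
Lemma \ref{links}, we have $\|\Gamma G_1\Gamma'\|\leq1$, and
$\Gamma G_1\Delta^2G_1^*\Gamma$ is diagonal with entries $O(J^K)$. By
\eqref{count}, each row or column of $G_0$ has $O(J^KH)$ nonzero entries in any
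class. So \eqref{kernel} gives
$$
\|\Gamma G_0\Gamma'\|\ll J^KQ_1^2/R,\qquad
\|\Gamma G_0\Delta\|^2\leq\sum_{\Gamma'}\frac{\|\Gamma G_0\Gamma'\|^2}{r'}
\ll\frac{J^{2K}Q_1^4}R\leq1.
$$
By symmetry, the claim follows.

Fix $t_0$, and let $A'(j)$ be the restriction of $G'$ to the active vertices,
extended by zero. This is defined for all $j\in\Z$. Each entry is bounded by $2$
and has period $[u,u']rr'\leq e^\ell$ in $j$. So the trace of $(A'A'^*)^\ell$ is a
sum of at most $e^{2\ell^2}$ terms, each bounded by $4^\ell$ and of period at most
$e^{2\ell^2}$. Its mean over $[0,Q)$ differs from its mean over a full period by
$O(4^\ell e^{4\ell^2}/Q)=O(1)$.

In the mean over a full period, fix $j$ modulo all the primes of the sets $\PP_i$.
This fixes $G'$, and leaves the residues of $j$ modulo the primes of $\RR$
independent and uniform. Lemma \ref{sample} then bounds the mean of the trace by
$e^\ell\,O(\ell J^{K/2})^{2\ell}$. Hence $\EE\|A'(j)\|\ll\ell J^{K/2}$ for
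$j\in[0,Q)$.

By \eqref{freeze} and Lemma \ref{regular}, the right side of \eqref{lift} is
therefore $O(|\U|RX\ell J^{K/2})$. Divide by $N_0$.
\end{proof}

\section{The Minor Arcs}

\begin{proof}[Proof of Lemma \ref{block} in case \textup{(a)}]
Fix $t_0$ modulo $[u,u']$. This fixes the visible vertices with labels $u$ and
$u'$. Let $G_*=\Delta G^{u,u'}\Delta$. The trace of $(G_*G_*^*)^5$ is at least
$\|G_*\|^{10}$, and it equals
\begin{equation}\label{walk}
\sum_{v_1,\dots,v_{10}}\frac1{r_1\cdots r_{10}}\,
e\Big(\theta\sum_{i\bmod10}n_{v_i}(m_{i-1}-m_{i+1})\Big).
\end{equation}
The sum runs over closed walks of linked vertices, alternating between rows with
label $u$ and columns with label $u'$. There are $O(R^2)$ choices of $v_1$, and
each later $v_i$ is determined by $v_{i-1}$ and $r_i$.

Fix a walk, and put $P=[u,u',r_1,\dots,r_{10}]$. Adding $P$ to $t_0$ leaves each
$j_{v_i}$ unchanged, and multiplies the term in \eqref{walk} by $e(\theta Z)$, where
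$$
Z=\sum_{i\bmod10}\frac P{u_ir_i}\,m_i(m_{i-1}-m_{i+1}).
$$

Suppose that $Z\neq0$. The numbers $d_i=(m_1\nu_i-m_i\nu_1)/D$ are integers of
size $O(Y)$. By \eqref{key}, $am_i=g_im_1-d_im_1^*$ with integers $g_i\ll Y$.
Thus $a^2Z=F(m_1,m_1^*)$ for a nonzero integral quadratic form $F$ with
coefficients $O(H^3R^{11})$. By (R3), $\|\theta Z\|>R^{29}M/N$. Each class modulo
$P$ contains $\gg T/P\gg N/(MR^{10})$ values of $t_0$. Summing the geometric
series, we see that the phase has mean $O(R^{-19})$. There are $O(R^{11})$ walks,
so those with $Z\neq0$ contribute $O(R^{-18})$ to the mean of \eqref{walk}.

Now suppose that $Z=0$. If $r_i$ occurs only once in the walk, reduction modulo
$r_i$ shows that $r_i\mid m_{i-1}-m_{i+1}$. Call an index $i\in[2,10]$
\emph{constrained} if $r_i\in\{r_1,\dots,r_{i-1}\}$, or if $i\geq3$ and
$r_{i-1}\mid m_{i-2}-m_i$. At least three indices are constrained. Indeed, if at
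most two are of the first kind, then at least four of $r_2,\dots,r_9$ occur only
once, and each gives an index of the second kind.

An index of the first kind leaves $O(1)$ choices for $r_i$. For the second kind,
let $v=v_{i-1}$, which by symmetry we may take to be a row. Let $v_1',v_2'$ be two
possible choices of $v_i$. Then $m_1'-m_2'=rg$ with $|g|\leq M/R$, and
\eqref{key} gives
$$
ag\equiv2b(r_1'-r_2')m^*\bar r\pmod m.
$$
By (R1), either $r_1'=r_2'$ or $2b|r_1'-r_2'|>R^{1/2}$. So there are
$O(HR^{1/2})$ choices.

It follows that $O(R^2\cdot R^6(HR^{1/2})^3)$ walks have $Z=0$. Hence
$\EE\|G_*\|^{10}\ll H^3R^{-1/2}$. By Markov's inequality, the block is bad with
probability $O(H^{23}R^{-1/2})=O(R^{-1/4})$.
\end{proof}

Since $\kappa_0=0$ in case (a), Theorem \ref{typeII} is proved in that case.

We turn to the Type I sums. Define
$$
\Psi(n)=\sum_{\substack{ah=n+2\\a\in\D}}\Lambda_z(h),\qquad
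\MM(n)=V^{-2}\1_z(n)\sum_{\substack{ah=n+2\\a\in\D}}\1_z(h).
$$
Each of these sums has at most one nonzero term.

\begin{Lem}\label{Iminor}
Let $B_1$ be large in terms of $k$. If $\|q\theta\|>L^{B_1}/x$ for all
$1\leq q\leq L^{B_1}$, then
$$
\sum_{n\leq x}\Lambda^\sharp(n)\Psi(n)e(n\theta)\ll xL^{-K},\qquad
\sum_{n\leq x}\MM(n)e(n\theta)\ll xL^{-K}.
$$
\end{Lem}
\begin{proof}
Up to a factor $e(-2\theta)$, both sums have the form
$$
\sum_h\gamma(h)\sum_{\substack{a\in\D\\ah-2\leq x}}\phi(ah-2)e(\theta ah),
$$
where $\gamma\ll L$ and $\phi$ has the shape \eqref{sharp}. In $\phi$, replace $\1_z$
by the upper bound sieve of level $U$ from the fundamental lemma. This costs
$O(xL^{-B})$. Now $\phi(n)=\sum_{d\mid n}(c_d+c_d'\log n)$, where $c_d,c_d'\ll L$ are
supported on $d\leq U^3$.

Put $H'=HR_1R_2$. For $a,b\in\D$, the conditions $d_1\mid ah-2$ and $d_2\mid bh-2$
put $h$ in at most one class modulo $[d_1,d_2]$. By Cauchy's inequality in $h$ and
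partial summation, the square of the sum is
$$
\ll\frac{xL^6}{H'}\sum_{a,b\in\D}\sum_{d\leq U^6}\tau(d)^2
\min\Big(\frac x{H'd},\frac1{\|\theta(a-b)d\|}\Big),
$$
where $\tau(d)$ is the divisor function. The terms with $a=b$ give
$O(x^2L^{10}/H')$. If $a\neq b$, Dirichlet's theorem and the hypothesis give a
reduced fraction $c/q$ within $q^{-2}$ of $\theta(a-b)$, with
$L^{B_1/2}\leq q\leq xL^{-B_1}$. By Cauchy's inequality and
\cite[Lemma 2.2]{Vaughan}, the sum over $d$ is then $O(xL^{9-B_1/4})$.
\end{proof}

\section{The Major Arcs}

In case (b) we write $\theta=c/q+\eta$, with $q\leq Q_0$ and $|\eta|\leq Q_0/X$.

\begin{proof}[Proof of Lemma \ref{block} in case \textup{(b)}]
We show that no block is bad. Suppose that each row and each column carries two
bounded real parameters. Let $\Phi$ be a smooth function on $\R^4$ whose
derivatives of order at most $5$ are $O(\Xi)$ on bounded sets. Multiplying the
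entries of a matrix by the values of $\Phi$ increases its norm by a factor
$O(\Xi)$, as one sees by inserting a cutoff and expanding in a Fourier series.
We use this with the parameters $m/M$ and $n_v/N$, after splitting the rows and
columns according to $(m,n_v)$ modulo $q$. It removes the factor
$e(\theta(mn_{v'}-m'n_v))$ at the cost of a factor $O(Q_0^9)$. The entries left are
\begin{equation}\label{minorkernel}
(rr')^{-1/2}\,\psi(d/Y)\int_{\T\setminus\M}e(\tau d)\,e(-2a\tau r)\,
e(2b\tau r')\,d\tau.
\end{equation}

Attach to each vertex of the block the point $P_v=(m,(\nu+tm)/D)\in\Z^2$. Then
$d=\det(P_v,P_{v'})$. Fix a row $v$ of the block. For a suitable $C_1\ll1$, all
these points lie in the parallelogram
$$
\mathcal C=\{P=(x_1,x_2):\ |x_1|\leq2M,\ |\det(P_v,P)|\leq C_1Y\},
$$
whose area is $\asymp Y$. Let $P$ be an integer point of $R^{-4/5}\mathcal C$, and
put $i=\det(P_v,P)$. As in \eqref{key}, $ax_1\equiv-im^*\pmod m$. So
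$|i|\leq R^{1/2}$ and $\|im^*/m\|\leq R^{-3/4}$, and (R1) forces $i=0$. Then
$m\mid x_1$, whence $P=0$.

By Minkowski's second theorem, there is therefore a positively oriented basis of
$\Z^2$ in which the points of $\mathcal C$ have coordinates $y_1\ll Y_1$ and
$y_2\ll Y_2$, where
$$
Y_1Y_2\asymp Y,\qquad1\leq Y_2\leq Y_1\leq R^{4/5}.
$$
Now $d=y_1y_2'-y_2y_1'$. Using the parameters $y_1/Y_1$ and $y_2/Y_2$, we remove
$\psi(d/Y)$ from \eqref{minorkernel} at a bounded cost.

Each $\tau\notin\M$ is within $q'^{-2}$ of a reduced fraction with denominator
$q'\in(Q_1,Y/Q_1]$. The matrix $(e(\tau\det(P,P')))_{P,P'}$ is a submatrix of the
tensor product of $(e(\tau y_1y_2))_{y_1,y_2}$ and its adjoint. So its norm is
$$
\ll\sum_{y\ll Y_1}\min\Big(Y_2,\frac1{\|\tau y\|}\Big)
\ll\Big(\frac Y{q'}+Y_1+q'\Big)\log R\ll\frac Y{Q_1}\log R.
$$
For a unit vector $g$ on the rows, put
$g_\tau(P)=\sum_{v:P_v=P}g(v)r^{-1/2}e(-2a\tau r)$. Parseval's identity gives
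$\int_\T\sum_P|g_\tau(P)|^2d\tau\leq1/R$, and the same holds for the columns.
Integrating over $\tau$, we conclude that
$$
\|\Delta G^{u,u'}\Delta\|\ll Q_0^9HQ_1^{-1}\log R=o(H^{-2}).\qedhere
$$
\end{proof}

With Lemma \ref{Skappa}, the next lemma completes the proof of Theorem
\ref{typeII}. Its treatment of Dirichlet polynomials follows Matom\"aki and
Radziwi\l\l\ \cite{MR}. The mean value theorems and the Hal\'asz--Montgomery
inequality are in \cite[Chapter 9]{IK}.

\begin{Lem}
In case \textup{(b)}, $S(\kappa_0)\ll HRXL^{-K}$.
\end{Lem}
\begin{proof}
Fix $a$, $b$ and $\tau=c_1/q_1+\eta_1\in\M$, where $q_1\leq Q_1$ and
$|\eta_1|\leq Q_1/Y$. Fix also the classes of $r,r',m,m',n,n'$ modulo $qq_1$, for
which there are $Q_1^{O(1)}$ choices. Put $l=mn'$ and $l'=m'n$. Up to a constant
phase, the weight of a term is now $\psi(d/Y)e(\eta(l-l')+\eta_1d)$. We regard it as
a function of
$$
w_0=X\log\frac{br'l}{arl'},\quad w_1=\log\frac lX,\quad w_2=\log\frac{l'}X,\quad
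w_3=\log\frac{ar}Y,
$$
noting that $d/Y=e^{w_2+w_3}X(e^{w_0/X}-1)$. All four variables are bounded in
every nonzero term. After a smooth cutoff, the weight has Fourier transform
$O_B((1+|\zeta|/Q_1)^{-B})$ at $\zeta\in\R^4$.

Apply Fourier inversion. The range $|\zeta|>X^{1/2}$ contributes $O(1)$. For the
other $\zeta$, the sum factors into a sum over $r',l$ and a sum over $r,l'$.
Cauchy's inequality on each unit interval of $\zeta_0$ gives
\begin{equation}\label{mv}
S(\kappa_0)\ll Q_1^{O(1)}\frac{H^2}Y\Big(1+\frac1X\sup\int_{\mathcal I}
|\rho(y)\hat\alpha(y)\hat\beta(y)|^2dy\Big).
\end{equation}
The supremum is over the following data: $\mathcal I\subset[-X^2,X^2]$ is an
interval of length $X$; $\rho(y)=\sum_{r\in\RR}\rho_rr^{iy}$ with $|\rho_r|\leq1$;
and $\hat\alpha(y)=\sum\alpha_mm^{iy}$, $\hat\beta(y)=\sum\beta_nn^{iy}$, with $m$ and
$n$ restricted to classes modulo $qq_1$.

By van der Corput's estimates there is an absolute $\delta>0$ such that
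$$
\sum_{M<m\leq2M}m^{iy}\ll\frac M{1+|y|}+M^{1-150\delta}\qquad(|y|\leq M^{50}),
$$
and likewise with $N$ in place of $M$. By the mean value theorem, the $y$ with
$|\rho(y)|\leq R^{1-\delta}$ contribute $O(R^{2-2\delta}X^2L)$ to the integral.

The rest of the integral is bounded by a constant times a sum over a
$1$-separated set $\mathcal Y$ on which $|\rho|>R^{1-\delta}$. Apply the discrete
mean value theorem to $\rho^g$, where $g=\lceil\log X/\log R\rceil$. As
$2g\leq L\leq R^{\delta/2}$, we get
$$
|\mathcal Y|\ll L\,2^gg!\,R^{2\delta g}\ll X^{3\delta}\leq M^{150\delta}.
$$
The Hal\'asz--Montgomery inequality now gives
$\sum_{\mathcal Y}|\hat\alpha|^2\ll M^2L$ and
$\sum_{\mathcal Y}|\hat\beta|^2\ll N^2L$. We bound the oscillating factor pointwise
and use this estimate for the other. Thus $\mathcal Y$ contributes
$O(R^2X^2L^{-B})$.

The integral is therefore $O(R^{2-\delta}X^2)$, and \eqref{mv} gives
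$S(\kappa_0)\ll Q_1^{O(1)}HR^{1-\delta}X$. This suffices, since $C_0$ is large.
\end{proof}

\begin{Lem}\label{typeI}
Uniformly in $\theta$,
$$
\sum_{n\leq x}\big(\Lambda^\sharp(n)\Psi(n)-\MM(n)\big)e(n\theta)\ll xL^{-K}.
$$
\end{Lem}
\begin{proof}
Put $c_0=\sum\lambda_d/d$ and $c_1=\sum\lambda_d'/d$. Sum \eqref{vaughan} over
$n\leq y$, for $y=x/2$ and $y=x$. The prime number theorem, Lemma \ref{mobius} and
the fundamental lemma give $V(c_0+c_1(\log y-1))=1+O(L^{-B})$. Since $B$ is
arbitrary,
\begin{equation}\label{c01}
c_0=V^{-1}+O(L^{-B}),\qquad c_1=O(L^{-B}).
\end{equation}

By Lemma \ref{Iminor}, we may assume that $\|q\theta\|\leq L^{B_1}/x$ for some
$q\leq L^{B_1}$. Fix $a\in\D$ and a class $h_0$ modulo $q'=2aq$. By partial
summation it is enough to show that, for $y\leq(x+2)/a$,
\begin{equation}\label{ap}
\sum_{\substack{h\leq y\\h\equiv h_0\ (q')}}
\big(\Lambda_z(h)\Lambda^\sharp(ah-2)-V^{-2}\1_z(h)\1_z(ah-2)\big)\ll xL^{-B}.
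\end{equation}
All terms vanish unless $(h_0(ah_0-2),q')=1$, so assume this. Put
$$
V'=\frac1{\varphi(q')}\prod_{p<z,\ p\nmid q'}\Big(1-\frac1{p-1}\Big)
=\frac1{Vq'}\prod_{p<z,\ p\nmid q'}\Big(1-\frac2p\Big).
$$
By the fundamental lemma, the second part of \eqref{ap} sums to
$V^{-1}V'y+O(xL^{-B})$. For rough $d\leq U^2$, the fundamental lemma at level $U$
gives
$$
\sum_{\substack{h\leq y,\ h\equiv h_0\ (q')\\d\mid ah-2}}\Lambda_z(h)\1_z(ah-2)
=\frac{V'y}{\varphi(d)}+\mathrm{err}_d,
$$
where $\sum_d|\mathrm{err}_d|\ll xL^{-B}$ by the Bombieri--Vinogradov theorem. Also
$d/\varphi(d)=1+O(L/z)$. By \eqref{sharp}, \eqref{c01} and partial summation, the
first part of \eqref{ap} also sums to $V^{-1}V'y+O(xL^{-B})$.
\end{proof}

\section{Proof of Theorems \ref{ternary}--\ref{asymp}}

In this section $*$ is additive convolution, and
$\widehat g(\theta)=\sum g(n)e(n\theta)$. Split the two variables in the last term
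of \eqref{vaughan} into ranges $(M,2M]$ and $(N,2N]$, where
$M,N\in\{U,2U,4U,\dots\}$. Call the resulting pieces $f_{M,N}$, and keep those with
$MN\leq x$. A piece is \emph{balanced} if $1/E<M/N<E$. Restrict $\MM$ to $[1,x]$,
and define
\begin{gather*}
\NN=\1_{[1,x]}\Lambda_z\Psi,\qquad
\B=\1_{[1,x]}\Psi\sum_{\text{balanced}}f_{M,N},\\
\E=\1_{[1,x]}(\Lambda_{\leq U}\1_z+\Lambda^\sharp)\Psi-\MM+
\Psi\sum_{\text{unbalanced}}f_{M,N}.
\end{gather*}
Then
\begin{equation}\label{decomp}
\NN-\B=\MM+\E\quad\text{on }[1,x].
\end{equation}
Let $\cS$ be the set of rough $n\leq4x$ for which $n+2$ is an element of $\D$ times a
rough number. An upper bound sieve gives $|\cS|\leq xL^{-2+o(1)}$. Each
$g\in\{\NN,\B,\MM,\E\}$ satisfies $|g|\leq L^{2+o(1)}\1_{\cS}$, and so
\begin{equation}\label{norms}
\sum_n|g(n)|\leq xL^{o(1)},\qquad\sum_n|g(n)|^2\leq xL^{2+o(1)}.
\end{equation}

\begin{Lem}\label{uniform}
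We have $\sup_\theta|\widehat\E(\theta)|\ll xL^{11/4-K/16}$.
\end{Lem}
\begin{proof}
The term $\Lambda_{\leq U}$ is negligible. By Lemma \ref{typeI}, only the unbalanced
pieces remain. In such a piece, interchange the factors if necessary, so that
$M\leq N/E$. One factor is bounded by $1$ and oscillates, by Lemma \ref{mobius}.
The other is $O(L)$.

If condition (a) of Theorem \ref{typeII} fails for $R=R_1$, then (b) holds for
$R=R_2$, because $R_1^{C_0}=R_2^{1/C_0^2}$. Choose $R$ accordingly. Absorb the
prime from the other range into $h$, and write
$$
\Psi(n)=\sum_{\substack{arh=n+2\\a\in\A,\ r\in\RR}}\gamma(h).
$$
Only $h\ll X/(HR)$ occur, and over this range $\sum\gamma(h)^2\ll XL/(HR)$. By
Cauchy's inequality and Theorem \ref{typeII}, the piece contributes
$O(XL^{7/4-K/16})$. The sum of $X$ over all pieces is $O(xL)$.
\end{proof}

\begin{Lem}\label{balanced}
For $n\leq x$ and $s=2,3$, we have
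$\NN^{*s}(n)=(\NN-\B)^{*s}(n)+O(x^{s-1}L^{-1/5})$.
\end{Lem}
\begin{proof}
By \eqref{norms} and the bound preceding it, it suffices to show that
$$
\sum_{n_1+n_2=n}|\B(n_1)|\1_{\cS}(n_2)\leq xL^{-9/4+o(1)}\qquad(n\leq x).
$$
The terms with $n_1\leq xL^{-10}$ are negligible. For the others, $|\B(n_1)|$ is
$O(L^2\1_{\cS}(n_1))$ times the number of factorizations $n_1=mm'$ with
$x^{1/2}/E\leq m\leq x^{1/2}$.

Fix a rough $m$, and the elements $a_1,a_2\in\D$ dividing $n_1+2$ and $n_2+2$. Then
$m'\leq x/m$ lies in at most one class modulo $[a_1,a_2]$. For each prime
$p\in(2R_2,z)$ with $p\nmid n(n+2)(n+4)$, the number $mm'$ avoids the four distinct
classes $0,-2,n,n+2$ modulo $p$. An upper bound sieve leaves at most
$xL^{-4+o(1)}/(m[a_1,a_2])$ values of $m'$. Finally,
$$
\sum_{a_1,a_2\in\D}\frac1{[a_1,a_2]}\ll1,\qquad
\sum_{x^{1/2}/E\leq m\leq x^{1/2}}\frac{\1_z(m)}m\ll\frac{\log E}{\log z}
=L^{-1/4+o(1)}.\qedhere
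$$
\end{proof}

\begin{Lem}\label{model}
For $n\leq x$ and $s=2,3$,
$$
\MM^{*s}(n)=\fS_s(n)\sigma^s\frac{n^{s-1}}{(s-1)!}+O(x^{s-1}L^{-1}).
$$
Moreover $\fS_s(n)\gg1$ if $n\equiv-s\pmod6$.
\end{Lem}
\begin{proof}
The factor of $\fS_s(n)$ at $p$ is $1+O(p^{-2})$, unless $s=2$ and
$p\mid n(n+2)(n+4)$. In that case it lies between $1-O(p^{-2})$ and $1+O(1/p)$. It
is positive for $p\geq5$, and also for $p=2,3$ when $n\equiv-s\pmod6$. This proves
the last claim. It also shows that $\fS_s(n)\leq L^{o(1)}$, and that the primes
$p\geq z$ contribute a factor $1+O(L/z)$.

Fix the elements $a_i\in\D$ dividing the $n_i+2$. Fix also the $n_i$ modulo
$6(a_1\cdots a_s)^2$, and apply the fundamental lemma to the other primes below
$z$. On summing we get
$$
\MM^{*s}(n)=\frac{n^{s-1}}{(s-1)!}V^{-2s}\sum_{a_1,\dots,a_s\in\D}\
\prod_{p<z}\pi_p(a_1,\dots,a_s)+O(x^{s-1}L^{-B}).
$$
Here $\pi_p$ is the proportion of solutions of $\sum n_i\equiv n\pmod{p^2}$ with
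$p\nmid n_i$ and $(n_i+2,p^2)=(a_i,p)$ for all $i$.

If $p$ divides no $a_i$, then $\pi_p=N_p/p^{s-1}=1+O(1/p)$. Suppose that $p$ divides
some $a_i$. Then always $\pi_p\leq1/p$. If moreover $p\nmid(n+2)(n+4)$, then
$\pi_p=1/p+O(p^{-2})$ when $p$ divides exactly one $a_i$, and $\pi_p\leq p^{-2}$
otherwise. All these primes exceed $L^K$, and $O(L)$ of them divide $(n+2)(n+4)$.
The sum over the $a_i$ factors over the $k-1$ ranges of primes defining $\D$, so it
equals
$$
\big(\sigma^s+O(L^{1-K})\big)\prod_{p<z}\frac{N_p}{p^{s-1}}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Primes below $z$ and higher prime powers give
$\mathrm R_s(n)=\NN^{*s}(n)+O(x^{s-4/3})$. By \eqref{decomp} and Lemmas
\ref{balanced} and \ref{model}, it remains to bound
$$
\mathrm E_s=(\MM+\E)^{*s}-\MM^{*s}.
$$
Parseval's identity, \eqref{norms} and Lemma \ref{uniform} give
$$
|\mathrm E_3(n)|\leq x^2L^{19/4-K/16+o(1)},\qquad
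\sum_n|\mathrm E_2(n)|^2\leq x^3L^{15/2-K/8+o(1)}.
$$
Since $K\geq97$, the first bound is $O(x^2/L)$. By the second,
$|\mathrm E_2(n)|\leq xL^{-1/5}$ apart from at most $xL^{79/10-K/8+o(1)}$ values of
$n$. For $k\geq100$ we have $(k-3)/8-79/10>k/25$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{ternary} and \ref{binary}]
Let $x/2<n\leq x$ and $n\equiv-s\pmod6$, and suppose that the formula of Theorem
\ref{asymp} holds for $n$. Then $\mathrm R_s(n)\gg x^{s-1}(\log L)^{-s(k-1)}$. The
representations with some $p_i\leq x^{1/2}$ contribute $O(x^{s-4/3})$, so there is
one with every $p_i>x^{1/2}$. In it, $p_i+2=a_iq_i$ has exactly $k$ prime factors,
and $a_i\ll HR_1R_2$. Hence $a_i\leq(\log p_i)^C$ for a suitable $C=C(k)$, and
$p_i\in\TT_{k,C}$.

For $s=3$ this is Theorem \ref{ternary}. For $s=2$, summing the exceptional sets
over dyadic ranges gives Theorem \ref{binary}.
\end{proof}

\end{document}
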